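\documentclass[11pt,prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sbar}{\bar{\sigma}_{e\chi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Blazar boosted Dark Matter - IceCube constraints on $\sigma_{e\chi}$:\\ Role of multi-TeV electrons in extreme blazars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Present limits on electrophilic dark matter (DM) boosted in blazars rest on Super-Kamiokande data and on jet electrons of at most a few hundred GeV. For a heavy mediator, however, the signal grows as the square of the electron energy. We use the extreme blazars 1ES 0229+200 and 1ES 0347$-$121, whose leptonic fits contain electrons of tens to hundreds of TeV, together with the IceCube cascade limits at their positions. The recoil spectrum is bounded in closed form and compared, per unit mass of ice, with the excluded neutrino signal. This requires only qualitative assumptions about the detector. For $1~{\rm keV}\le m_\chi\le100$ MeV and the usual adiabatic spike, we find $\sbar<1.8\times10^{-42}(\mu/m_e)^2~{\rm cm}^2$ for a heavy vector mediator and $\sbar<1.0\times10^{-41}(\mu/m_e)^2~{\rm cm}^2$ for a heavy scalar, where $\mu$ is the reduced mass. Both are more than five hundred times stronger than the previous blazar limits for the same spike model. For a shallower spike the gain is about two orders of magnitude. We also give limits that use only the DM in the radiating part of the jet.
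\end{abstract}
\maketitle

\section{Introduction}

Halo dark matter (DM) lighter than about an MeV carries too little kinetic energy to ionize a conventional target. If it scatters on electrons, however, a small part of it is accelerated wherever energetic electrons are found, and this part can be seen in large detectors. The idea was first developed for Galactic cosmic rays~\cite{BP,ESS}. Wang, Granelli and Ullio applied it to blazars, whose jets cross the DM spike expected around the central black hole (BH)~\cite{WGU,GUW}.

Bhowmick, Ghosh and Sachdeva~\cite{BGS} included the energy dependence of scalar and vector exchange in the calculation of blazar boosted DM (BBDM). They showed that it greatly strengthens the limits on the DM-electron cross section $\sbar$ when the mediator is heavy. They used TXS 0506+056 and BL Lacertae, and the electron recoil search of Super-Kamiokande (Super-K)~\cite{SK}. Jeesun~\cite{Jeesun} extended the analysis to pseudoscalar exchange and general mediator masses, with the same sources and data. To our knowledge these are still the strongest BBDM limits for DM that couples only to electrons.

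Other recent work on BBDM relies on couplings to quarks~\cite{DGNS,Wang25,Gago}, and Ref.~\cite{Gago} uses IceCube as the detector. Electron recoils in IceCube were used by Cappiello et al.~\cite{CLMV} for DM boosted in the Galaxy. The cooling of electrons by DM has been studied in jets, including that of the TeV blazar Mrk 421~\cite{HM,KCC,HH}, and in the accretion flow of M87*~\cite{DSZ}.

Our starting point is that, for a heavy mediator, both the production and the detection cross section rise linearly with energy. The best source is therefore the one with the largest second moment of the electron flux. This selects the extreme, or hard-TeV, BL Lac objects~\cite{Costamante}. The DM that they boost produces multi-TeV electron showers, which look like $\nu_e$ events in IceCube. IceCube has published point-source limits from such cascades at the positions of several of these objects~\cite{IC}. We keep the particle model and the spike models of Ref.~\cite{BGS}, so that the results can be compared directly. Every number below follows by hand from the displayed formulas and published inputs.

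Section II describes the electron spectra and Section III the DM column. In Section IV we bound the recoil rate from below, and in Section V we evaluate the bound for the two mediators. The exclusion limits are derived in Section VI, and Section VII discusses their scope. We set $\hbar=c=1$.

\section{Blazar Jet Spectrum}

Costamante et al.~\cite{Costamante} fitted one-zone synchrotron self-Compton (SSC) models to the X-ray and gamma-ray spectra of six extreme blazars. The emitting region has radius $R$, magnetic field $B$ and Doppler factor $\D$. In its rest frame the electrons are isotropic, with density per unit Lorentz factor
\begin{equation}
n(\gamma)=n_0\,\gamma^{-s_1}\left(1+\gamma/\gamma_b\right)^{s_1-s_2}.
\end{equation}
We use 1ES 0229+200 and 1ES 0347$-$121. Their X-ray data were taken in 2013 and 2015, within the IceCube exposure. Each source has two fits, listed in Table~\ref{tab:jet}.

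The phase-space density is Lorentz invariant. In the BH frame, the density per unit energy and solid angle of electrons moving towards us with energy $E_e=\D\gamma m_e$ is therefore $\D^2n(\gamma)/(4\pi m_e)$. Multiplying by the area $\pi R^2$ gives
\begin{equation}
\frac{d\Gamma_e}{dE_e\,d\Omega}=\frac{\D^2R^2}{4m_e}\,n(\gamma).
\end{equation}
For a power law and bulk Lorentz factor $\Gamma_B=\D$, this is the jet spectrum of Refs.~\cite{WGU,BGS}, with $L_e=\pi R^2\Gamma_B^2m_e\int\gamma n\,d\gamma$.

Let $\Phi(\eps)$ be the flux that these electrons would have at Earth if they streamed freely, as a function of the redshifted energy $\eps=E_e/(1+z)$. By the definition of the luminosity distance, $\eps^2\Phi=E_e^2\,(d\Gamma_e/dE_ed\Omega)/d_L^2$. Hence
\begin{equation}
g(\eps)\equiv\eps^3\Phi(\eps)=\frac{\D^5R^2m_e^2}{4(1+z)d_L^2}\,\gamma^3n(\gamma)
=g_0\left(\frac{\eps}{\eps_b}\right)^{3-s_1}\left(1+\frac{\eps}{\eps_b}\right)^{s_1-s_2},
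\label{eq:g}
\end{equation}
where $\eps_b=\D\gamma_bm_e/(1+z)$ and the last equality defines $g_0$.

The function $\ln g$ is concave in $\ln\eps$, so on any interval $g$ is smallest at an endpoint. The endpoint values in Table~\ref{tab:jet} then show that \emph{both} fits of each source obey
\begin{equation}
\Phi(\eps)\ge A\,\eps^{-3}\qquad\text{for }\eps_1\le\eps\le\eps_2 .
\label{eq:box}
\end{equation}
We discard all electrons outside this window. Its upper end corresponds to $\gamma=2\times10^7$ for 1ES 0229+200 and $\gamma=1.8\times10^6$ for 1ES 0347$-$121, which do not exceed the fitted cutoffs.

\begin{table}[h]
\begin{tabular}{l|cc|cc}
\hline
 & \multicolumn{2}{c|}{1ES 0229+200} & \multicolumn{2}{c}{1ES 0347$-$121}\\
 & fit (a) & fit (b) & fit (a) & fit (b)\\
\hline\hline
$z$, $d_L$ (Mpc) & \multicolumn{2}{c|}{0.140, 683} & \multicolumn{2}{c}{0.188, 945}\\
Declination & \multicolumn{2}{c|}{$+20.3^\circ$} & \multicolumn{2}{c}{$-12.0^\circ$}\\
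$\log_{10}(M_{\rm BH}/M_\odot)$ & \multicolumn{2}{c|}{9.2} & \multicolumn{2}{c}{8.7}\\
$\D$, $B$ (mG) & \multicolumn{2}{c|}{50, 2} & \multicolumn{2}{c}{60, 1.5}\\
$R$ ($10^{16}$ cm) & 0.8 & 2.1 & 1.2 & 2.5\\
$n_0$ (cm$^{-3}$) & 6 & 1000 & 120 & 800\\
$s_1,\ s_2$ & 1.4, 3.35 & 2.0, 3.4 & 1.7, 3.8 & 2.0, 3.8\\
$\gamma_b/10^6$ & 1.1 & 1.5 & 0.75 & 0.75\\
\hline
$\eps_b$ (TeV) & 24.7 & 33.6 & 19.4 & 19.4\\
$g_0$ & 0.215 & 0.0799 & 0.113 & 0.0565\\
$\eps_1,\ \eps_2$ (TeV) & \multicolumn{2}{c|}{25, 448} & \multicolumn{2}{c}{20, 46}\\
$g(\eps_1),\ g(\eps_2)$ & 0.056, 0.070 & 0.027, 0.026 & 0.027, 0.027 & 0.016, 0.015\\
$A$ & \multicolumn{2}{c|}{0.025} & \multicolumn{2}{c}{0.015}\\
\hline
\end{tabular}
\caption{Jet parameters~\cite{Costamante}, BH masses~\cite{Zhang} and derived quantities. Distances are for a flat cosmology with $H_0=67.7$ km/s/Mpc and $\Omega_m=0.31$. The quantities $g$, $g_0$ and $A$ are in ${\rm GeV^2\,cm^{-2}\,s^{-1}}$.}
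\label{tab:jet}
\end{table}

\section{DM density profile}

As in Refs.~\cite{GUW,BGS}, the spike has $\rho\propto r^{-\gamma_{\rm sp}}$ between $4R_S$ and $R_{\rm sp}=10^5R_S$, where $R_S$ is the Schwarzschild radius, and its mass is $M_{\rm BH}$. Profile 1 is the adiabatic spike, $\gamma_{\rm sp}=7/3$~\cite{GS}. Profile 2 is the spike relaxed by stars, $\gamma_{\rm sp}=3/2$~\cite{GP}. The column between two radii is
\begin{equation}
\Sigma=\int_{r_1}^{r_2}\rho\,dr=\frac{3-\gamma_{\rm sp}}{4\pi(\gamma_{\rm sp}-1)}\frac{M_{\rm BH}}{R_{\rm sp}^2}
\left[\left(\frac{R_{\rm sp}}{r_1}\right)^{\gamma_{\rm sp}-1}-\left(\frac{R_{\rm sp}}{r_2}\right)^{\gamma_{\rm sp}-1}\right].
\end{equation}
We consider two choices of radii.
\begin{itemize}
\item[] \emph{Full column.} The fitted electrons are present from $4R_S$ to $R_{\rm sp}$, as assumed in Ref.~\cite{BGS}. Then $\Sigma\times(M_{\rm BH}/10^9M_\odot)$ is $3.72\times10^{31}~{\rm GeV/cm^2}$ for Profile 1 and $4.80\times10^{28}~{\rm GeV/cm^2}$ for Profile 2.
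\item[] \emph{Emission zone.} A jet of half-opening angle $1/\D$ reaches radius $R$ at $r=\D R$. We keep only $\D R<r<2\D R$. For 1ES 0347$-$121 and the less favourable fit (b), this zone starts at $10^4R_S$. It gives $\Sigma=1.3\times10^{27}~{\rm GeV/cm^2}$ for Profile 1 and $5.6\times10^{26}~{\rm GeV/cm^2}$ for Profile 2.
\end{itemize}
The first choice is optimistic for any blazar, and we use it for the comparison with earlier work. The second assumes nothing about electrons near the horizon. Lighter spikes and DM annihilation are treated in Appendix~\ref{app}.

\section{Blazar Boosted Dark Matter Flux and Event Rate}

Let an ultrarelativistic projectile of energy $E_p$ give kinetic energy $T=yE_p$ to a target of mass $m_t$ at rest. We show in Section V that, for a heavy mediator,
\begin{equation}
\frac{d\sigma}{dT}=\kappa\,m_t\,p(y),\qquad\int_0^1p(y)\,dy=1,\qquad\sigma=\kappa\,m_tE_p .
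\label{eq:scaling}
\end{equation}
The constant $\kappa\propto\sbar$ and the function $p$ are the same whether the target is the DM particle or the electron.

An electron crossing the column makes $(\Sigma/m_\chi)\,\kappa m_\chi\,p(y)$ collisions per unit transferred energy in the BH frame. In terms of the redshifted energy $T$, the BBDM flux is therefore
\begin{equation}
\frac{d\phi_\chi}{dT}=(1+z)\,\kappa\Sigma\int_T^\infty d\eps\,\Phi(\eps)\,p(T/\eps).
\label{eq:flux}
\end{equation}
We have taken the DM to continue along the direction of the electron. The true angle obeys $\tan^2\theta\le2m_\chi/T$, and after the azimuthal average the correction is of order $\Gamma_B^2\theta^2$. Nearly all of the signal that we keep has $T>10$ TeV, where $\Gamma_B^2\theta^2\lesssim0.07\,(m_\chi/100~{\rm MeV})$ for $\Gamma_B\le\D$.

The DM then crosses a column $N_\oplus$ of terrestrial electrons. We count only particles that do not scatter on the way. For $T\le\eps_2$, their fraction is at least $e^{-\kappa/\kappa_\oplus}$, with
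\begin{equation}
\kappa_\oplus=(m_eN_\oplus\eps_2)^{-1}.
\end{equation}
At the South Pole each source has a fixed zenith angle. The path from 1ES 0229+200 is a chord of 4420 km that stays within 400 km of the surface, where the density is below $3.55~{\rm g/cm^3}$~\cite{PREM}. This gives $N_\oplus\simeq4.7\times10^{32}~{\rm cm^{-2}}$ at most. The path from 1ES 0347$-$121 is less than 12 km of ice, or $3.7\times10^{29}~{\rm cm^{-2}}$. We may thus use
\begin{equation}
\kappa_\oplus^{0229}=9.2\times10^{-36},\qquad\kappa_\oplus^{0347}=1.15\times10^{-31}.
\end{equation}
Here and below $\kappa$ is in ${\rm cm^2/GeV^2}$ and $\kappa^2\Sigma$ is in ${\rm cm^2/GeV^3}$.

A DM particle of energy $T$ produces a recoil above $E$ with cross section $\kappa m_eT\,v(E/T)$, where $v(b)=\int_b^1p(y)dy$. We multiply by Eq.~\eqref{eq:flux} and integrate over $T=y\eps$. The rate per target electron then satisfies
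\begin{equation}
\mathcal R_\chi(>E)\ge(1+z)\,m_e\,\kappa^2\Sigma\,e^{-\kappa/\kappa_\oplus}\int_E^{\eps_2}d\eps\,\eps^2\Phi(\eps)\,K(E/\eps),
\qquad K(x)=\int_x^1y\,p(y)\,v(x/y)\,dy .
\label{eq:rate}
\end{equation}
Inserting Eq.~\eqref{eq:box} gives
\begin{equation}
\mathcal R_\chi(>E)\ge(1+z)\,m_eA\,\kappa^2\Sigma\,e^{-\kappa/\kappa_\oplus}\,j(E),\qquad
j(E)=I(E/\eps_2)-I(E/\eps_1),
\label{eq:master}
\end{equation}
where $I(\eta)=\int_\eta^1K(x)\,dx/x$ for $\eta<1$ and $I(\eta)=0$ otherwise.

\section{Simplified DM Model}

The DM is a Dirac fermion $\chi$, coupled to electrons through a scalar or a vector of mass $M$:
\begin{equation}
\mathcal L=\phi\,(g_\chi\bar\chi\chi+g_e\bar ee)\qquad\text{or}\qquad
\mathcal L=A'_\alpha(g_\chi\bar\chi\gamma^\alpha\chi+g_e\bar e\gamma^\alpha e).
\end{equation}
For a heavy mediator the reference cross section is $\sbar=g_e^2g_\chi^2\mu^2/(\pi M^4)$, with $\mu=m_em_\chi/(m_e+m_\chi)$. We start from the differential cross sections of Ref.~\cite{BGS} and drop terms of relative order $(m_e+m_\chi)^2/(m_tE_p)$. For $1~{\rm keV}\le m_\chi\le100$ MeV and $E_p\ge1$ TeV, this ratio is at most 2\%. Finite $M$ is restored in Appendix~\ref{app}. Below, $m_p$ denotes the projectile mass.

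\subsection{Scalar Mediator}

Here
\begin{equation}
\frac{d\sigma}{dT}=\frac{\sbar}{8\mu^2}\,\frac{(2m_t+T)(2m_p^2+m_tT)}{E_p^2-m_p^2}\simeq\frac{\sbar m_t}{8\mu^2}\,y^2 .
\end{equation}
Thus $\kappa=\sbar/(24\mu^2)$, $p=3y^2$ and $v=1-b^3$. The integrals are
\begin{equation}
K_S(x)=\frac34-3x^3+\frac94x^4,\qquad
I_S(\eta)=\frac34\ln\frac1\eta-(1-\eta^3)+\frac9{16}(1-\eta^4).
\end{equation}

\subsection{Vector Mediator}

Here
\begin{equation}
\frac{d\sigma}{dT}=\frac{\sbar}{4\mu^2}\,\frac{2m_tE_p^2-T(m_p^2+m_t^2+2m_tE_p)+m_tT^2}{E_p^2-m_p^2}\simeq\frac{\sbar m_t}{4\mu^2}\,(2-2y+y^2).
\end{equation}
Thus $\kappa=\sbar/(3\mu^2)$, $p=\frac34(2-2y+y^2)$ and $v=1-\frac32b+\frac34b^2-\frac14b^3$. Integrating term by term,
\begin{align}
K_V(x)&=\frac7{16}-\frac32x+\frac9{32}x^2+\frac{11}{16}x^3+\frac3{32}x^4-\frac38x^2(3+x)\ln x,\\
I_V(\eta)&=\left(\frac7{16}-\frac{9\eta^2}{16}-\frac{\eta^3}8\right)\ln\frac1\eta-\frac32(1-\eta)+\frac{27}{64}(1-\eta^2)+\frac{13}{48}(1-\eta^3)+\frac3{128}(1-\eta^4).
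\end{align}

\section{Results}

\subsection{The IceCube limits}

The search of Ref.~\cite{IC} uses 1980 cascades, with energies down to about 1 TeV, collected in 2428 days. Its Table 3 gives 90\% CL Neyman upper limits on point sources with spectrum
\begin{equation}
E^2\frac{d\phi_\nu}{dE}=\Phi_{2C}\,e^{-E/E_c},\qquad E_c=100~{\rm TeV}.
\end{equation}
The limits are $\Phi_{2C}=1.2\times10^{-8}~{\rm GeV\,cm^{-2}\,s^{-1}}$ for 1ES 0229+200 and $1.0\times10^{-8}~{\rm GeV\,cm^{-2}\,s^{-1}}$ for 1ES 0347$-$121. The best-fit number of signal events is zero for both. We read these as $\nu+\bar\nu$ fluxes per flavour; an all-flavour reading would strengthen our limits.

The charged plus neutral current cross section per nucleon, averaged over $\nu$ and $\bar\nu$, is about 6.5, 52, 89, 265 and 925 pb at 1, 10, 20, 100 and 1000 TeV~\cite{CSMS}. It lies below $\sigma_0(E/E_c)^{3/4}$ with $\sigma_0=310$ pb. We count every interaction of all three flavours and ignore neutrino absorption in the Earth, which overstates the excluded signal. Its rate per nucleon then obeys
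\begin{equation}
d\mathcal R_\nu\le\mathcal R_0\,t^{-5/4}e^{-t}\,dt,\qquad t=E/E_c,\qquad\mathcal R_0=3\Phi_{2C}\,\sigma_0/E_c .
\label{eq:nu}
\end{equation}
This gives $\mathcal R_0=1.116\times10^{-46}~{\rm s^{-1}}$ for 1ES 0229+200 and $9.3\times10^{-47}~{\rm s^{-1}}$ for 1ES 0347$-$121.

A recoil above 1 TeV points within $0.06^\circ$ of the DM direction. The DM and neutrino signals thus come from the same direction and are distributed in the same way through the ice, which has $Y_e=0.555$ electrons per nucleon. For a given signal, let $\beta$ be the probability of a test statistic no larger than the observed one. The published limit states that $\beta_\nu\le0.1$. In place of a detector simulation we make the following assumptions.
\begin{itemize}
\item[(i)] Events below 1 TeV play no role, and a neutrino interaction at energy $E$ is no more useful to the search than an electron shower of energy $E$.
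\item[(ii)] Adding showers from the source, or raising their energies, does not increase $\beta$.
\item[(iii)] (Used only for 1ES 0347$-$121.) Replacing the showers of energy $E>20$ TeV by $(E/20~{\rm TeV})^2$ times as many showers of 20 TeV does not increase $\beta$.
\end{itemize}
Assumption (ii) reflects the design of the search: with rising energy the fiducial volume grows, the angular resolution improves and the atmospheric background falls~\cite{IC}. Assumption (iii) says, for example, that twenty-five 20 TeV showers from one direction are at least as conspicuous as a single 100 TeV shower.

These assumptions allow us to compare cumulative rates. Suppose that two Poisson signals have expected numbers $\Lambda_1(E)\ge\Lambda_2(E)$ of showers above $E$, for all $E\ge1$ TeV. Generate both from one unit-rate Poisson process $u_1<u_2<\dots$, by giving the $k$-th shower of signal $i$ the energy $\Lambda_i^{-1}(u_k)$. Every shower of signal 2 then has its own partner in signal 1 with at least the same energy. By (ii), $\beta_1\le\beta_2$.

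\subsection{Exclusion bounds}

For each source we will obtain an exclusion condition of the form
\begin{equation}
\kappa^2\Sigma\,e^{-\kappa/\kappa_\oplus}\ge Q .
\label{eq:excl}
\end{equation}
The only difficulty is that the DM signal ends at $\eps_2$, while the neutrino spectrum has a tail.

\emph{1ES 0229+200.} Split the neutrino flux at 300 TeV. Even in the full cubic kilometre ($5.5\times10^{38}$ nucleons), the upper part gives at most
\begin{equation}
n_>=5.5\times10^{38}\times2428~{\rm days}\times\mathcal R_0\,\Gamma(-\tfrac14,3)=0.12
\end{equation}
expected interactions. Here $\Gamma(a,t)$ is the upper incomplete gamma function, and $\Gamma(-\frac14,3)=0.0094$. The two parts are independent, and the upper one is empty with probability at least $e^{-n_>}$. So the lower part alone has $\beta\le e^{n_>}\beta_\nu\le0.113$.

By Eq.~\eqref{eq:nu}, the rate of the lower part above $E$ is at most $\mathcal R_0\Delta(E)$, with $\Delta(E)=\Gamma(-\frac14,E/E_c)-\Gamma(-\frac14,3)$. The DM signal is therefore excluded at better than 88\% CL if
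\begin{equation}
Y_e\mathcal R_\chi(>E)\ge\mathcal R_0\,\Delta(E)\qquad\text{for }1~{\rm TeV}\le E\le300~{\rm TeV}.
\end{equation}
Both $j$ and $\Delta$ decrease with $E$, so $j(E)/\Delta(E)\ge j(E_+)/\Delta(E_-)$ on any interval $[E_-,E_+]$. Table~\ref{tab:check} then shows that $j/\Delta\ge c_*$ over the whole range, with $c_*=0.149$ for the vector and $0.278$ for the scalar. Equation~\eqref{eq:master} gives Eq.~\eqref{eq:excl} with $Q=\mathcal R_0/[Y_e(1+z)m_eAc_*]$, that is,
\begin{equation}
Q_V^{0229}=9.3\times10^{-41},\qquad Q_S^{0229}=5.0\times10^{-41}.
\end{equation}

\begin{table}[h]
\begin{tabular}{l|cccccc}
\hline
$[E_-,E_+]$ (TeV) & [1, 2] & [2, 10] & [10, 40] & [40, 100] & [100, 200] & [200, 300]\\
\hline\hline
$\Delta(E_-)$ & 7.78 & 5.80 & 2.43 & 0.736 & 0.188 & 0.0289\\
$j_V(E_+)$ & 1.161 & 0.870 & 0.392 & 0.139 & 0.0301 & 0.0046\\
$j_S(E_+)$ & 2.164 & 2.115 & 1.375 & 0.697 & 0.234 & 0.050\\
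\hline
\end{tabular}
\caption{Cumulative neutrino and DM spectra for 1ES 0229+200.}
\label{tab:check}
\end{table}

\emph{1ES 0347$-$121.} Here the tail cannot be dropped. We raise all neutrino events between 1 and 20 TeV to 20 TeV, and apply (iii) to the others. Neither step increases $\beta$. The result is a signal of 20 TeV showers whose rate is at most
\begin{equation}
\mathcal R_0\left[\Gamma(-\tfrac14,0.01)+25\,\Gamma(\tfrac74)\right]=\mathcal R_0\,(7.79+22.98)<31\,\mathcal R_0 .
\end{equation}
Hence $Y_e\mathcal R_\chi(>20~{\rm TeV})\ge31\mathcal R_0$ is excluded at 90\% CL. This criterion is cautious. It corresponds to about 145 showers above 20 TeV in a 0.4 Gt fiducial mass, from a direction where the fit finds no signal. With $I_V(20/46)=0.0327$ and $I_S(20/46)=0.249$, we obtain Eq.~\eqref{eq:excl} with $Q=31\mathcal R_0/[Y_e(1+z)m_eAI]$, or
\begin{equation}
Q_V^{0347}=1.75\times10^{-38},\qquad Q_S^{0347}=2.3\times10^{-39}.
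\end{equation}

The left side of Eq.~\eqref{eq:excl} has a single maximum, at $\kappa=2\kappa_\oplus$, so each source excludes an interval. For the full column of Profile 1, 1ES 0229+200 has $\Sigma=2.35\times10^{31}~{\rm GeV/cm^2}$ and excludes
\begin{equation}
2.25\times10^{-36}<\kappa<6.3\times10^{-35}\ \ \text{(vector)},\qquad
1.6\times10^{-36}<\kappa<7.1\times10^{-35}\ \ \text{(scalar)}.
\end{equation}
The intervals excluded by 1ES 0347$-$121 begin at $1.6\times10^{-35}$ and $5.6\times10^{-36}$, so there is no gap between the two sources. For the three smaller columns, attenuation in the Earth removes our bound from 1ES 0229+200, and we use the southern source alone. In every case the exclusion extends at least to $\kappa=10^{-30}$. Table~\ref{tab:limits} lists the lower edges in the form
\begin{equation}
\sbar<\sigma_*\,(\mu/m_e)^2,\qquad1~{\rm keV}\le m_\chi\le100~{\rm MeV},
\label{eq:final}
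\end{equation}
where $\sigma_*=3\kappa m_e^2$ for the vector and $24\kappa m_e^2$ for the scalar.

\begin{table}[h]
\begin{tabular}{l|cc|cc}
\hline
 & \multicolumn{2}{c|}{Vector} & \multicolumn{2}{c}{Scalar}\\
Column & This work & TXS, Super-K & This work & TXS, Super-K\\
\hline\hline
Profile 1, full & $1.8\times10^{-42}$ & $1.3\times10^{-39}$ & $1.0\times10^{-41}$ & $6.4\times10^{-39}$\\
Profile 2, full & $3.4\times10^{-40}$ & $3.7\times10^{-38}$ & $9.7\times10^{-40}$ & $1.8\times10^{-37}$\\
Profile 1, emission zone & $2.9\times10^{-39}$ & -- & $8.4\times10^{-39}$ & --\\
Profile 2, emission zone & $4.5\times10^{-39}$ & -- & $1.3\times10^{-38}$ & --\\
\hline
\end{tabular}
\caption{The coefficient $\sigma_*$ of Eq.~\eqref{eq:final}, in cm$^2$. The first row is set by 1ES 0229+200 (88\% CL) and the others by 1ES 0347$-$121 (90\% CL). The Super-K entries (95\% CL) are recomputed in the text from the inputs of Ref.~\cite{BGS}.}
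\label{tab:limits}
\end{table}

\subsection{Comparison with earlier bounds}

The strongest limits of Ref.~\cite{BGS} come from TXS 0506+056 and recoils above 20 GeV. They are published as curves, so we recompute them from the same inputs. These give $\eps^2\Phi=2.01\times10^{-7}~{\rm GeV\,cm^{-2}\,s^{-1}}$ up to 266 GeV. As in that work, we do not redshift the energies or attenuate the signal at the lower edge. These choices, and the collinear approximation for an on-axis jet, all favour the older limit.

The integral in Eq.~\eqref{eq:rate} is then $1.22\times10^{-5}$ for the vector and $3.40\times10^{-5}$ for the scalar, in ${\rm GeV^2\,cm^{-2}\,s^{-1}}$. Super-K has $7.5\times10^{33}$ electrons, 2628.1 days of exposure, efficiency 0.811 and an upper limit of 2.98 events~\cite{SK,GUW}. Therefore
\begin{equation}
Q_V^{\rm TXS}=3.46\times10^{-34},\qquad Q_S^{\rm TXS}=1.24\times10^{-34}.
\end{equation}
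With $M_{\rm BH}=3.09\times10^8M_\odot$, these give the Super-K entries of Table~\ref{tab:limits}.

For Profile 1 our limits are stronger by factors of about 750 (vector) and 640 (scalar). For Profile 2 the factors are 110 and 180, and 1ES 0347$-$121 alone gives these same two factors for Profile 1. Quoting the Super-K limit at our confidence levels would reduce the factors by at most 15\%. The emission-zone limits come within a factor of 3.5 of the most optimistic limit of Ref.~\cite{BGS}, although they use a column about $10^5$ times smaller.

At $m_\chi=1$ keV the vector limits range from $7\times10^{-48}~{\rm cm^2}$ in the first row to $2\times10^{-44}~{\rm cm^2}$ in the last. The recent heavy-mediator bound from M87*, which also assumes an adiabatic spike, is about $10^{-38}~{\rm cm^2}$ at this mass~\cite{DSZ}. For DM boosted in the Galaxy~\cite{CLMV}, a rough comparison follows from the product $\Sigma A$, which controls the rate. It is of order $10^{21}~{\rm GeV^3\,cm^{-4}\,s^{-1}}$ there, against at least $8\times10^{24}$ here. The jet cooling bounds~\cite{HM,KCC,HH} use other observables and astrophysical inputs, and we have not recast them.

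One feature of the full column deserves comment. The optical depth of the spike for an electron is $\kappa\Sigma E_e$. At the Profile 1 vector limit it runs from 1.5 to 27 across our window, and from 4 to 54 for the electrons above 20 GeV in Ref.~\cite{BGS}. Equation~\eqref{eq:flux} remains valid, since it counts collisions of the electrons that are present. But in neither analysis can the fitted spectrum be read as one injected at $4R_S$ and then left to cool.

For the vector it is enough that the fitted spectrum \emph{emerges} from the column, with electrons only losing energy on the way. The flux above any energy is then at least as large at every depth as at the exit. The kernel $p(T/\eps)\,\theta(\eps-T)$ does not decrease with $\eps$, so Eq.~\eqref{eq:flux} is a lower bound at any optical depth. In the emission-zone rows the optical depth at the limit is below 0.3.

\section{Summary \& Outlook}

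Extreme blazars and IceCube cascades probe heavy-mediator DM-electron scattering much more deeply than the sources and detector used so far. For the same particle and spike models, the limits of Ref.~\cite{BGS} improve by more than a factor of five hundred for the adiabatic spike, and by about two orders of magnitude for the relaxed spike. We used the less favourable of the two published fits for each source, kept only part of the electron spectrum, and overcounted the neutrino signal.

The limits have the following restrictions.
\begin{itemize}
\item They assume the leptonic SSC interpretation of the two blazars, which requires weak fields far from equipartition~\cite{Costamante}. Hadronic models with strong fields need not contain these electrons. For 1ES 0229+200, electrons above about 170 TeV radiate beyond the observed X-ray band, so that part of the window rests on the fitted cutoff.
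\item They are a recast under assumptions (i)--(iii), which we have motivated but not tested against the detector simulation.
\item They do not improve on Refs.~\cite{BGS,Jeesun} for light mediators.
\item As in Ref.~\cite{BGS}, we neglect the scattering of boosted DM on the spike itself. For the full columns this requires $g_\chi\ll g_e$. A specific mediator model is also subject to accelerator and cosmological bounds, which can be stronger than scattering limits.
\end{itemize}

A likelihood analysis by IceCube using the spectrum of Eq.~\eqref{eq:rate} would replace assumptions (i)--(iii). It should help most for 1ES 0347$-$121, where our criterion demands more than a hundred interactions. It could also combine several southern extreme blazars.

\appendix
\section{Scaling of exclusion limits with spike, jet and mediator parameters}
\label{app}

\emph{Spike.} Equation~\eqref{eq:excl} applies to any column. For 1ES 0347$-$121 it has solutions if $\Sigma\ge7.39\,Q/(4\kappa_\oplus^2)$, which is $2.5\times10^{24}~{\rm GeV/cm^2}$ for the vector and $3.3\times10^{23}~{\rm GeV/cm^2}$ for the scalar. The lower edge obeys $\kappa=\sqrt{Q/\Sigma}\;e^{\kappa/2\kappa_\oplus}$ with $\kappa\le2\kappa_\oplus$. The exponential is thus at most 2.72, and it is below 1.07 for $\Sigma\ge10^{26}~{\rm GeV/cm^2}$. Apart from this factor, a spike of mass $xM_{\rm BH}$ weakens the limit by $x^{-1/2}$, as in Ref.~\cite{BGS}.

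Annihilation caps the density at a value $\rho_{\rm sat}$ that does not depend on $M_{\rm BH}$. Let $\lambda=1.62$ be the ratio of the BH masses of 1ES 0347$-$121 and TXS 0506+056. The uncapped profiles obey $\rho_{0347}(\lambda r)=\lambda^{-2}\rho_{\rm TXS}(r)$. Over the same range of $r/R_S$,
\begin{equation}
\Sigma_{0347}=\lambda\int\min\left(\lambda^{-2}\rho_{\rm TXS},\,\rho_{\rm sat}\right)dr\ \ge\ \Sigma_{\rm TXS}/\lambda ,
\end{equation}
with equality when there is no cap. Up to the attenuation factor above, the gains of 110 and 180 therefore also hold for annihilating DM, provided the column exceeds the stated minimum. Below that minimum we claim no limit.

\emph{Jet.} In the delta-function approximation, the synchrotron flux is $\nu F_\nu=\frac29\D^4R^3\sigma_TU_B\gamma^3n/d_L^2$. Here $\sigma_T$ is the Thomson cross section and $U_B=B^2/8\pi$. Comparison with Eq.~\eqref{eq:g} gives
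\begin{equation}
g=\frac98\,\frac{m_e^2\,\D\,\nu F_\nu}{(1+z)\,\sigma_TU_BR}.
\end{equation}
At fixed X-ray flux and energy window, the limits thus scale as $B\sqrt{R/\D}$.

This relation also checks our normalization. The measured synchrotron peaks are $1.31\times10^{-11}$ and $4.17\times10^{-12}~{\rm erg\,cm^{-2}\,s^{-1}}$~\cite{Costamante}. With the parameters of fit (b) they give peak values $g\simeq0.076$ and $0.042$. These are a factor of two to three above Eq.~\eqref{eq:g}, so the adopted values $A=0.025$ and $0.015$ err on the low side.

\emph{Mediator.} A finite mass multiplies Eq.~\eqref{eq:scaling} by $(1+2m_tT/M^2)^{-2}$, which can only reduce the attenuation in the Earth. The transferred energy is at most $(1+z)\eps_2$ at the source and $\eps_2$ in the detector. Equation~\eqref{eq:excl} therefore remains sufficient for exclusion if $Q$ is replaced by $P^2Q$, where
\begin{equation}
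P=\left[1+\frac{2m_\chi(1+z)\eps_2}{M^2}\right]\left[1+\frac{2m_e\eps_2}{M^2}\right].
\end{equation}
For 1ES 0229+200 with $M=100$ GeV, $P<1.16$ when $m_\chi\le1$ MeV. Reference~\cite{BGS} takes $M=10$ GeV to represent the heavy regime. For that mass, 1ES 0347$-$121 has $P=1.6$, $3.1$ and $18$ at $m_\chi=0.1$, $1$ and $10$ MeV. The vector limit then still improves by factors of at least 65, 35 and 6 respectively, for the full column of either profile.

\end{document}
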